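\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\ind}[1]{\widehat{\mathcal{#1}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ZA}{\mathcal{Z}(\mathcal{A})}
\newcommand{\ZAXBT}{\ZA\textnormal{-}\mathbf{XBT}}
\newcommand{\GXBT}{(G,\omega)\textnormal{-}\mathbf{XBT}}
\newcommand{\lin}[1]{\overline{\overline{#1}}}
\newcommand{\Fix}{\mathbf{Fix}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\svec}{\mathbf{sVect}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
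\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\title{Drinfeld Centre-Crossed Braided Categories\\ of Moderate Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a symmetric fusion category $\cat{A}$, Wasserman identified $\ZA$-crossed braided fusion categories with crossed braided fusion categories for a finite (super) group. We extend this symmetric monoidal equivalence to all tensor categories of moderate growth over an algebraically closed field. No semisimplicity or finiteness is assumed, the characteristic is arbitrary, and the finite group becomes the affine group scheme of a fibre functor.

The main step is to show that de-equivariantisation preserves rigidity and finite length. It implies that every simple commutative ind-algebra in a symmetric tensor category of moderate growth is artinian and absolutely flat. We also show that the equivalence is false if the growth hypothesis is dropped.
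\end{abstract}

\tableofcontents

\section{Introduction}

This article compares two kinds of crossed braiding. For a symmetric fusion category $\cat{A}$ in characteristic zero, Wasserman \cite{Was19a} defined $\ZA$-crossed braided fusion categories. He proved that they form a symmetric monoidal 2-category, equivalent to that of Turaev's $G$-crossed braided fusion categories \cite{Tur10} or of their super analogues. Here $G$ is the finite (super) group whose representation category is $\cat{A}$.

We remove the assumptions of semisimplicity, finiteness and characteristic zero. A tensor category has \emph{moderate growth} if the lengths of the tensor powers of each object grow at most exponentially. Let $\cat{A}$ be any symmetric tensor category of moderate growth over an algebraically closed field, and let $\Phi\colon\cat{A}\to\cat{V}$ be a fibre functor (Definition \ref{def:fibre}). Then $\cat{A}\simeq\Rep(G,\omega)$ for an affine group scheme $G$ in $\cat{V}$. Our main result, Theorem \ref{thm:main}, gives mutually inverse symmetric monoidal equivalences
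\[
\lin{(-)}\colon(\ZAXBT,\boxtimes_s)\;\rightleftarrows\;(\GXBT,\boxtimes_G)\colon\Fix
\]
between the 2-categories of crossed braided tensor categories of moderate growth. In characteristic zero every such $\cat{A}$ fibres over super vector spaces \cite{Del02}, and $G$ can be any affine supergroup scheme. In positive characteristic the theorem covers all affine group schemes. It also covers all finite symmetric tensor categories, with $\cat{V}$ contained in a higher Verlinde category \cite{CF26,OAI26}. As a by-product, the reduced tensor product of braided categories containing $\cat{A}$, constructed for fusion $\cat{A}$ in \cite{Was19b}, exists for every $\cat{A}$ of moderate growth (Proposition \ref{prop:product}).

The difficulty is to show that the constructions produce tensor categories at all. Both $\lin{(-)}$ and $\boxtimes_s$ involve modules over a simple commutative algebra which is not separable and usually has infinite length. Such modules have no evident reason to be rigid or of finite length. For de-equivariantisation by an affine group scheme, Negron \cite[Definition 5.2]{Neg21} singles out these two properties as hypotheses. They are known for finite tensor categories \cite{CSZ25}, and under mild assumptions for simple current algebras \cite{SY26}. For the corresponding flatness question on Hopf algebras, see \cite{Skr25}. The closest result is due to Coulembier and Sherman \cite[Theorem A]{CS26}. They prove both properties in a \emph{symmetric} tensor category that fibres over a geometrically reductive, maximally nilpotent one. That this includes all symmetric categories of moderate growth is conjectural in positive characteristic; see \cite{BEO23,CF26}.

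Theorem \ref{thm:modules} proves both properties inside any \emph{braided} tensor category of moderate growth, and uses no fibre functor. In the symmetric case it answers the questions on commutative algebras in \cite[Section 3]{CS26} for all categories of moderate growth (Corollary \ref{cor:CS}). The proof starts from the fact that $n!$ braids must be linearly dependent in a space of exponential dimension. We take this idea from Etingof and Penneys \cite{EP24}, who use it to prove rigidity of non-negligible objects in semisimple braided categories. Here the relation is turned into a substitute for Cramer's rule.

One would like to have the equivalence with no hypothesis on growth. Theorem \ref{thm:counter} shows that this is false for Deligne's category $\cat{A}=\Rep(GL_t)$. A non-constructive example of a simple commutative algebra that is not absolutely flat appears in \cite{CS26}. We need more, namely an algebra that is absolutely flat in $\cat{A}$ and loses this property in a larger category. We obtain the larger category from a theorem of Flake and Gruber \cite{FG25}. We do not know whether the growth hypothesis on the crossed braided categories is needed when $\cat{A}$ itself has moderate growth.

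Section \ref{sec:ZA} sets up $\ZA$-crossed braided tensor categories. Section \ref{sec:modules} proves Theorem \ref{thm:modules} and constructs $\boxtimes_s$. Section \ref{sec:tannaka} defines crossed braided categories for group schemes and proves the main theorem, and Section \ref{sec:counter} contains the counterexample. The descent statement that we use is recalled in the appendix.

\section{$\ZA$-crossed braided categories}\label{sec:ZA}

\begin{notation}
We work over an algebraically closed field $k$. Tensor categories are as in \cite{EGNO15}: they are $k$-linear, abelian and rigid, objects have finite length, and $\End(\one)=k$. Tensor subcategories are full and closed under subquotients. We write $\ell(X)$ for the length of $X$ and put
\[
\gamma(X)=\sup_{n\geq1}\ell(X^{\otimes n})^{1/n},
\]
so moderate growth means that $\gamma$ is finite on all objects.

The ind-completion of $\cat{C}$ is $\ind{C}$. For an algebra $R$ in $\ind{C}$, the category of $R$-modules is $\ind{C}_R$. Its subcategory $\cat{C}_R$ consists of the finitely generated modules, that is, the quotients of $R\otimes X$ with $X\in\cat{C}$. Module categories over $\ind{C}$ are cocomplete, and actions and functors between them are cocontinuous.

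Fix a symmetric tensor category $\cat{A}$. A tensor category $\cat{K}$ is \emph{$\cat{A}$-linear} if it contains $\cat{A}$ as a tensor subcategory and the inclusion is lifted to a braided functor $\cat{A}\to\cat{Z}(\cat{K})$. The resulting half-braidings $\sigma_{a,X}\colon a\otimes X\to X\otimes a$ are used without mention to move objects of $\ind{A}$ past other objects.
\end{notation}

\subsection{The two products on the centre}

The coend $L=\int^{a\in\cat{A}}a^*\otimes a$ is a commutative Hopf algebra in $\ind{A}$, the algebra of functions on the fundamental group of $\cat{A}$ \cite[Section 8]{Del90}. Denote its coproduct, counit and antipode by $\Delta$, $\epsilon$ and $S$. An action of $L$ on an object $X$ of an $\ind{A}$-module category amounts to automorphisms $\tau_{a,X}$ of $a\otimes X$, natural in $a$, with
\[
\tau_{\one,X}=\id,\qquad \tau_{a\otimes b,X}=\tau_{a,X}\tau_{b,X}.
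\]
Here each $\tau$ acts on the tensor factors named in its subscript.

For $X\in\ind{A}$, composing $\tau$ with the symmetry gives a half-braiding. Thus $\cat{Z}=\ind{A}_L$ is the Drinfeld centre of $\ind{A}$, and $\ZA$ consists of the $L$-modules that lie in $\cat{A}$. The usual product $\otimes_c$ is the product of $\ind{A}$ with $L$ acting through $\Delta$. Its braiding $z\otimes_cz'\to z'\otimes_cz$ is the symmetry composed with $\tau_{z',z}$. The symmetric product is $\otimes_s=\otimes_L$. For fusion $\cat{A}$ it is the fibrewise (super) tensor product of \cite{Was17}. We write $\cat{Z}_s$ for $(\cat{Z},\otimes_s)$.

\subsection{Crossed braided tensor categories}

We describe categories enriched in and tensored over $\cat{Z}_s$ as module categories. A $\cat{Z}_s$-module category is an $\ind{A}$-module category with a \emph{grading}: an action of $L$ on each object, natural in the object, such that $L$ acts on $a\otimes X$ through $X$. The hom-objects are the $\ind{A}$-valued internal homs, with the induced action of $L$.

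The balanced product $\cat{M}\boxtimes_{\cat{A}}\cat{M}'$ of two such categories has two gradings $\tau$ and $\tau'$. The \emph{convolution product} $\cat{M}\boxtimes_c\cat{M}'$ is this category with the grading $\tau\tau'$. The product $\cat{M}\boxtimes_s\cat{M}'$ over $\cat{Z}_s$ is its full subcategory on which $\tau=\tau'$.

\begin{df}\label{def:ZA}
A \emph{$\ZA$-crossed braided tensor category} is an $\cat{A}$-linear tensor category $\cat{K}$ together with:
\begin{enumerate}[(i)]
\item a grading with $\tau_{a,\one}=\id$ and $\tau_{a,X\otimes Y}=\tau_{a,X}\tau_{a,Y}$;
\item natural isomorphisms $c_{X,Y}\colon X\otimes Y\to Y\otimes X$ which satisfy the hexagon equations and, for $a\in\cat{A}$,
\begin{equation}\label{eq:enriched}
c_{a\otimes X,Y}=a\otimes c_{X,Y},\qquad c_{X,a\otimes Y}=(a\otimes c_{X,Y})\,\tau_{a,X}.
\end{equation}
\end{enumerate}
We write $\ZAXBT$ for the 2-category of those that have moderate growth. Its 1-morphisms are the $\cat{A}$-linear tensor functors preserving $\tau$ and $c$. Its 2-morphisms are the $\cat{A}$-linear monoidal transformations.
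\end{df}

This is the definition of \cite{Was19a}, written out. Condition (i) says that the unit and the product $\cat{K}\boxtimes_c\cat{K}\to\cat{K}$ are enriched functors. An enriched crossed braiding must be natural for ordinary morphisms and for the universal morphisms $a\to\cat{K}(X,a\otimes X)$ in each variable. Since the braiding of $\cat{Z}$ is the symmetry twisted by the grading of the first factor, the latter requirement is \eqref{eq:enriched}.

For fusion $\cat{A}$, the next lemma is the comparison made in \cite{Was19b}.

\begin{lem}\label{lem:braided}
A $\ZA$-crossed braided tensor category is the same as a braided tensor category containing $\cat{A}$ as a braided tensor subcategory.
\end{lem}

\begin{proof}
Setting $X=\one$ or $Y=\one$ in \eqref{eq:enriched} gives $\sigma_{a,Y}=c_{a,Y}$ and $\tau_{a,X}=c_{X,a}c_{a,X}$. Conversely, given a braiding, use these formulas to define $\sigma$ and $\tau$. The hexagon equations show that $\tau$ is multiplicative in both subscripts and that \eqref{eq:enriched} holds. As $\cat{A}$ is symmetric, $\tau_{a,b}=\id$ for $b\in\cat{A}$, and hence $\tau_{a,b\otimes X}=\tau_{a,X}$.
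\end{proof}

Put $\m=\ker\epsilon\subset L$. The \emph{neutral subcategory} $\cat{K}^0$ consists of the objects killed by $\m$, that is, those with $\tau_{-,X}=\id$. It is a tensor subcategory, the centraliser of $\cat{A}$.

\section{Modules over a simple algebra}\label{sec:modules}

A commutative algebra is \emph{simple} if it is non-zero and has no ideals other than $0$ and itself. The aim of this section is the following result.

\begin{thm}\label{thm:modules}
Let $\cat{K}$ be a braided tensor category of moderate growth, $\cat{A}\subset\cat{K}$ a symmetric tensor subcategory, and $O$ a simple commutative algebra in $\ind{A}$. Then $\otimes_O$ is exact on $\ind{K}_O$, every finitely generated module is rigid, and
\[
\ell(O\otimes X)\leq 3\,\gamma(X\otimes X^*)^3\qquad(X\in\cat{K}),
\]
where the length is that of an $O$-module. If $\Hom(\one,O)=k$, then $\cat{K}_O$ is a tensor category of moderate growth with ind-completion $\ind{K}_O$.
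\end{thm}

Write $F=O\otimes-\colon\ind{K}\to\ind{K}_O$ for the free module functor. It is exact, faithful and monoidal, and the modules $FX$ with $X\in\cat{K}$ are rigid compact generators. The unit $O$ is a simple object of $\ind{K}_O$, because $\cat{A}$ is closed under subobjects.

We use one standard fact. In an abelian monoidal category with exact tensor product, the cokernel of a morphism $f$ between rigid objects is rigid, and its duals are the kernels of the duals of $f$. So once exactness and finite length are known, rigidity follows.

\subsection{A relation among braids}

Let $B_m$ be the braid group, with $B_{m-1}\subset B_m$ acting on the first $m-1$ strands. We say that a braid \emph{moves} $m$ if its underlying permutation does not fix $m$.

\begin{lem}\label{lem:braids}
Let $Y$ be an object of a braided tensor category with $\dim\End(Y^{\otimes n})<n!$. There are elements $p_m\in kB_m$, for $0\leq m\leq n$, such that $p_0=1$, the element $p_n$ acts as zero on $Y^{\otimes n}$, and $p_m-p_{m-1}$ is a linear combination of braids that move $m$.
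\end{lem}

\begin{proof}
For $1\leq j\leq m$ choose $s_{j,m}\in B_m$ whose permutation sends $j$ to $m$. Put $T_0=\{1\}$ and $T_m=\{ts_{j,m}: t\in T_{m-1},\ 1\leq j\leq m\}$. The set $T_m$ contains exactly one braid above each permutation.

We claim that for every non-zero $x\in kT_m$ there are $b\in B_m$ and $\lambda\in k^\times$ with
\[
xb=\lambda(1+u_1+\dots+u_m),
\]
where $u_i\in kB_i$ is a combination of braids that move $i$. This is clear for $m=0$. For $m>0$ write $x=\sum_jx_js_{j,m}$ with $x_j\in kT_{m-1}$, and choose $j$ with $x_j\neq0$. Then $xs_{j,m}^{-1}=x_j+u$, where every braid in $u$ moves $m$. Right multiplication by $B_{m-1}$ preserves this property of $u$, so the claim for $x_j$ implies the claim for $x$.

By hypothesis some non-zero $x\in kT_n$ acts as zero on $Y^{\otimes n}$. Apply the claim to it and put $p_m=1+u_1+\dots+u_m$.
\end{proof}

For $Y\neq0$ of moderate growth, the hypothesis holds with $n=\lceil e\gamma(Y)^2\rceil$. Indeed,
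\begin{equation}\label{eq:n}
\dim\End(Y^{\otimes n})\leq\ell(Y^{\otimes n})^2\leq\gamma(Y)^{2n}\leq(n/e)^n<n!.
\end{equation}

\subsection{The neutral case}

\begin{prop}\label{prop:neutral}
Suppose that $\cat{K}=\cat{K}^0$. Then $\otimes_O$ is exact, $\ell(FY)\leq3\gamma(Y)^2$ for all $Y\in\cat{K}$, and finitely generated modules are rigid.
\end{prop}

\begin{proof}
The double braiding of $O$ with any object is trivial, so $\ind{K}_O$ is braided and $F$ is a braided functor. In this proof all tensor products are over $O$. Fix $Y\neq0$, take $n$ as in \eqref{eq:n}, and let the elements $p_m$ of Lemma \ref{lem:braids} act on the powers of $FY$.

\emph{Step 1: every $f\colon FX\to FY$ splits locally.} Let $m$ be minimal with $p_mf^{\otimes m}=0$. Then $1\leq m\leq n$, and $d=p_{m-1}f^{\otimes(m-1)}$ is non-zero. We have
\[
d\otimes f=-(p_m-p_{m-1})f^{\otimes m}.
\]
In a braid that moves $m$, the strand that ends in the last position is different from the strand that starts there. Slide the copy of $f$ on the former strand to its end, and leave the copy on the latter strand where it is. This gives
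\[
d\otimes f=(\id\otimes f)\circ\psi\circ(\id\otimes f)
\]
for some $\psi\colon FX^{\otimes(m-1)}\otimes FY\to FY^{\otimes(m-1)}\otimes FX$. Put $U=(FY^{\otimes(m-1)})^*\otimes FX^{\otimes(m-1)}$, and let $\phi\colon U\to O$ and $g\colon U\otimes FY\to FX$ be the mates of $d$ and $\psi$. Then
\begin{equation}\label{eq:cramer}
\phi\otimes f=f\circ g\circ(U\otimes f).
\end{equation}
The morphism $\phi$ is non-zero, so it is an epimorphism because $O$ is simple.

\emph{Step 2: exactness.} We show that the cokernel of $f$ is flat. Let $N'\subset N$ be modules. Let $Q\subset FX\otimes N$ be the preimage of $FY\otimes N'$ under $f\otimes N$, and let $P$ be the image of $Q$. We must show that $P$ is contained in the image of $FX\otimes N'$. Since $\phi\otimes Q$ is an epimorphism, $P$ is the image of $U\otimes Q$ under $\phi\otimes f\otimes N$. By \eqref{eq:cramer}, it is therefore the image of $U\otimes P$ under $(f\circ g)\otimes N$. Now $P\subset FY\otimes N'$, and $g\otimes N$ maps $U\otimes FY\otimes N'$ into $FX\otimes N'$. This proves the inclusion. Every module is a filtered colimit of such cokernels, so every module is flat.

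It follows that a tensor product of non-zero modules $N$ and $M$ is non-zero. Indeed, a non-zero morphism $FX\to M$ has a mate $O\to M\otimes FX^*$. This is a monomorphism, so $N$ embeds in $N\otimes M\otimes FX^*$. Passing to images, we see that a tensor product of non-zero morphisms is non-zero.

\emph{Step 3: length.} Suppose that $0=N_0\subsetneq N_1\subsetneq\dots\subsetneq N_n\subset FY$. Let $i_m\colon N_1\otimes\dots\otimes N_m\to FY^{\otimes m}$ be the inclusion, and let $m\geq1$ be minimal with $p_mi_m=0$. Compose with the projection $FY\to FY/N_{m-1}$ in the last factor. This kills every braid that moves $m$, since such a braid brings some $N_j$ with $j<m$ to the last position. What remains is
\[
(p_{m-1}i_{m-1})\otimes(N_m\to FY/N_{m-1})=0.
\]
Both factors are non-zero, a contradiction. Hence $\ell(FY)\leq n-1<3\gamma(Y)^2$.
\end{proof}

\subsection{Nakayama's lemma}

\begin{lem}\label{lem:nakayama}
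Let $\cat{A}$ be a symmetric tensor category of moderate growth, $R$ a commutative algebra in $\ind{A}$, and $\mathfrak{n}$ a maximal ideal. If $M$ is a finitely generated module with $\mathfrak{n}M=M$, then $\Ann(M)+\mathfrak{n}=R$.
\end{lem}

\begin{proof}
Choose an exact sequence $N\xrightarrow{f}R\otimes Y\xrightarrow{\pi}M\to0$ with $Y\in\cat{A}$. Take the $p_m$ from Lemma \ref{lem:braids}, and let $m\geq1$ be minimal such that $p_m$ acts as zero on $Y^{\otimes m}$. Put $d=p_{m-1}f^{\otimes(m-1)}$, with tensor products taken over $R$. In the equation
\[
(\id\otimes\pi)\circ p_m\circ(f^{\otimes(m-1)}\otimes\id)=0,
\]
the braids that move $m$ contribute nothing, because $\pi f=0$. So $d\otimes\pi=0$. Hence the image of the mate
\[
\phi\colon(R\otimes Y^{\otimes(m-1)})^*\otimes_RN^{\otimes(m-1)}\to R
\]
of $d$ annihilates $M$. Modulo $\mathfrak{n}$, the morphism $f$ is an epimorphism and $p_{m-1}$ is still non-zero. So $d$ is non-zero modulo $\mathfrak{n}$, and the image of $\phi$ is not contained in $\mathfrak{n}$.
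\end{proof}

Following \cite{CS26}, call $R$ \emph{artinian} if every module $R\otimes X$ with $X\in\cat{A}$ has finite length, and \emph{absolutely flat} if all modules are flat. Call it \emph{semisimple} if it is artinian and the annihilators of its simple modules intersect in zero.

\begin{cor}\label{cor:CS}
In the ind-completion of a symmetric tensor category of moderate growth, every simple commutative algebra is artinian and absolutely flat. Every semisimple commutative algebra is a finite product of simple ones.
\end{cor}

\begin{proof}
The first statement is Proposition \ref{prop:neutral} with $\cat{K}=\cat{A}$. For the second, let $M$ be a simple module and $\mathfrak{n}$ a maximal ideal containing $\Ann(M)$. Lemma \ref{lem:nakayama} rules out $\mathfrak{n}M=M$, so $\Ann(M)=\mathfrak{n}$. In a semisimple algebra, zero is therefore a finite intersection of maximal ideals. The Chinese remainder theorem finishes the proof.
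\end{proof}

\subsection{The general case}

In general $\ind{K}_O$ is not braided, and a morphism of modules cannot be slid along a strand that passes under another. We use the grading to reduce to the neutral case. For $X\in\cat{K}$, let $\Ann(X)$ be the kernel of the morphism $L\to X\otimes X^*$ given by the grading. It is an ideal of finite colength. In the next lemma the action of $L$ on $T$ is arbitrary and need not be the grading.

\begin{lem}\label{lem:support}
Let $T\in\ind{K}$ be an $L$-module that is killed by an ideal of finite colength.
\begin{enumerate}[(i)]
\item There is a natural direct summand $T_e$ of $T$ that is killed by a power of $\m$. The functor $T\mapsto T_e$ is exact, and $T_e\neq0$ if $\Ann(T)\subset\m$.
\item Suppose that $T\neq0$ is killed by $\Ann(X)$, where $X\in\cat{K}$. Let $L$ act on $T\otimes X^*$ through $\Delta$. Then $(T\otimes X^*)_e\neq0$.
\end{enumerate}
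\end{lem}

\begin{proof}
(i) Let $R$ be a finite length quotient of $L$ through which the action factors. Choose $r$ such that $P=\m^rR$ satisfies $\m P=P$. By Lemma \ref{lem:nakayama}, the ideals $\Ann(P)$ and $\m^r$ are comaximal, and their product kills $R$. So $R=R/\m^rR\times R'$ with $\m R'=R'$. Let $T_e$ be the summand of $T$ belonging to the first factor. It equals $T/\m^rT$ for large $r$, so it does not depend on $R$, and it is exact in $T$. If $\Ann(T)\subset\m$, take $R=L/\Ann(T)$. Then the first factor is non-zero and acts faithfully on $T_e$.

(ii) Put $J=\Ann(X)$. As $L/J$ has finite length, we may replace $T$ by a non-zero submodule that lies in $\cat{K}$. Put $I=\Ann(T)$, so that $J\subset I\neq L$. By Definition \ref{def:ZA}(i), the action on $X^*$ is the transpose of the action on $X$ through the antipode. Hence $\Ann(X^*)=S(J)$.

The mate of the action of $L\otimes L$ on $T\otimes X^*$ is, up to a braiding, the tensor product of $L\to T\otimes T^*$ and $L\to X^*\otimes X^{**}$. By exactness of $\otimes$, its kernel is $I\otimes L+L\otimes S(J)$. This kernel is killed by the morphism $L\otimes L\to L/I$ that applies $\id\otimes S$ and then multiplies. The composite of that morphism with $\Delta$ is $L\xrightarrow{\epsilon}\one\subset L/I$. Therefore $\Ann(T\otimes X^*)\subset\m$, and (i) applies.
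\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modules}]
Fix $X\in\cat{K}$. Every subquotient $M$ of $FX$ in $\ind{K}_O$ is killed by $\Ann(X)$, and its grading commutes with the action of $O$. So
\[
\Theta(M)=(M\otimes X^*)_e
\]
is an $O$-module. By Lemma \ref{lem:support}, the functor $\Theta$ is exact and kills no non-zero subquotient of $FX$. Moreover $\Theta(FX)=FE$, where $E=(X\otimes X^*)_e$.

The composition factors $E_i$ of $E$ are killed by $\m$, so they lie in $\cat{K}^0$. There are at most $\gamma(X\otimes X^*)$ of them, and $\gamma(E_i)\leq\gamma(X\otimes X^*)$. Proposition \ref{prop:neutral}, applied to $\cat{K}^0$, gives
\[
\ell(FX)\leq\ell(FE)=\sum_i\ell(FE_i)\leq3\,\gamma(X\otimes X^*)^3.
\]

For exactness, define $\Tor_i(N,M)$ as the homology of the bar complex $N\otimes O^{\otimes\bullet}\otimes M$. It has long exact sequences and commutes with filtered colimits in each variable, and $\Tor_1(N,M)=0$ if $M$ is rigid. Let $M$ be a quotient of $FX$. Then $\Theta(M)$ is a quotient of $FE$, so it has a finite filtration by finitely generated modules in $\cat{K}^0_O$. These are rigid by Proposition \ref{prop:neutral}. Hence $\Tor_1(N,\Theta M)=0$ for every module $N$.

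Let $L$ act on $T=\Tor_1(N,M)$ through the grading of $M$. Then $T$ is killed by $\Ann(X)$, and
\[
(T\otimes X^*)_e=\Tor_1\bigl(N,(M\otimes X^*)_e\bigr)=0.
\]
By Lemma \ref{lem:support}(ii), $T=0$. Every module is a filtered union of finitely generated ones, so $\Tor_1$ vanishes identically and $\otimes_O$ is exact.

The finitely generated modules are now exactly those of finite length. They are cokernels of morphisms $FX\to FY$, so they are compact and rigid, and their duals have finite length. Finally, the braiding identifies $X^{\otimes r}\otimes(X^{\otimes r})^*$ with $(X\otimes X^*)^{\otimes r}$. So a quotient $M$ of $FX$ satisfies $\ell(M^{\otimes r})\leq3\gamma(X\otimes X^*)^{3r}$, which is moderate growth.
\end{proof}

\begin{rmk}
For exactness, rigidity and finite length, the proof only uses that each $Y\in\cat{K}^0$ satisfies $\dim\End(Y^{\otimes n})<n!$ for some $n$.
\end{rmk}

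\subsection{The symmetric monoidal 2-category}

\begin{prop}\label{prop:product}
Let $\cat{A}$ have moderate growth and let $\cat{K},\cat{K}'\in\ZAXBT$. Then $\ind{K}\boxtimes_s\ind{K}'$, with the componentwise product and braiding, is the ind-completion of an object $\cat{K}\boxtimes_s\cat{K}'$ of $\ZAXBT$. This makes $\ZAXBT$ symmetric monoidal, with unit $\ZA$.
\end{prop}

\begin{proof}
The functor $\otimes\colon\cat{A}\boxtimes\cat{A}\to\cat{A}$ has right adjoint $a\mapsto C\otimes(a\boxtimes\one)$, where $C=\int^aa^*\boxtimes a$. This adjoint is exact and faithful, so it identifies $\ind{A}$ with the category of $C$-modules. In particular $C$ is a simple commutative algebra with $\Hom(\one,C)=k$. The category $\ind{K}\boxtimes_{\cat{A}}\ind{K}'$ consists of the $C$-modules in the ind-completion of $\cat{K}\boxtimes\cat{K}'$. The latter category has moderate growth, since each of its objects is a quotient of some $X\boxtimes X'$. By Theorem \ref{thm:modules}, $(\cat{K}\boxtimes\cat{K}')_C$ is a tensor category of moderate growth, and it contains $\cat{A}$.

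The condition $\tau=\tau'$ passes to subquotients, products and duals, so it defines a tensor subcategory $\cat{K}\boxtimes_s\cat{K}'$ containing $\cat{A}$. An action of $C$ on $M$ is a natural multiplicative family of isomorphisms $(a\boxtimes\one)\otimes M\cong(\one\boxtimes a)\otimes M$. The condition $\tau=\tau'$ says that these intertwine the double braidings, that is, that $M$ is a local module. So $c\boxtimes c'$ descends to a braiding \cite{Par95}, whose grading is $\tau=\tau'$.

The associativity and symmetry constraints are those of the tensor product of $\cat{Z}_s$-module categories. They are braided and coherent because they are induced by those of the Deligne product.

The category $\ZA$ has moderate growth because it has a tensor functor to $\cat{A}$. It is the union of the categories $\cat{A}_{L/J}$ over the ideals $J$ of finite colength, and any action of $L$ on an object of $\cat{K}$ factors through some $L/J$. So $\ZA\boxtimes_{\cat{A}}\cat{K}$ consists of the objects of $\cat{K}$ with an additional action of $L$. Those for which this action is the grading form a copy of $\cat{K}$. Hence the unitor $z\boxtimes X\mapsto z\otimes_LX$ restricts to an equivalence $\ZA\boxtimes_s\cat{K}\simeq\cat{K}$. It is monoidal, and it is braided by \eqref{eq:enriched}.
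\end{proof}

Under Lemma \ref{lem:braided}, $\boxtimes_s$ is the reduced tensor product of braided categories containing $\cat{A}$.

\section{$\ZA$-crossed braided categories and Tannaka duality}\label{sec:tannaka}

We now come to the main result. The terms in it are defined in Sections \ref{sec:prelim}--\ref{sec:fix}.

\begin{thm}\label{thm:main}
Let $\cat{A}$ be a symmetric tensor category of moderate growth over an algebraically closed field. Let $\Phi\colon\cat{A}\to\cat{V}$ be a fibre functor, with group scheme $(G,\omega)$. Then
\[
\lin{(-)}\colon(\ZAXBT,\boxtimes_s)\to(\GXBT,\boxtimes_G)
\]
is an equivalence of symmetric monoidal 2-categories, with inverse $\Fix$.
\end{thm}

\subsection{Preliminaries}\label{sec:prelim}

\subsubsection{Fibre functors}

\begin{df}\label{def:fibre}
A \emph{fibre functor} is a symmetric tensor functor $\Phi\colon\cat{A}\to\cat{V}$ whose right adjoint $\Phi_*\colon\ind{V}\to\ind{A}$ is exact and faithful.
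\end{df}

This holds for every surjective functor to a semisimple category, such as $\Vect$, $\svec$ or the Verlinde category. It also holds for every surjective functor between finite tensor categories.

Put $O=\Phi_*\one$. Beck's theorem identifies $\ind{V}$ with $\ind{A}_O$ and $\Phi$ with $O\otimes-$. Hence $O$ is simple and $\Hom(\one,O)=k$. Let $G$ be the affine group scheme in $\cat{V}$ with $\cat{O}(G)=\Phi(L)=O\otimes L$. It receives a homomorphism $\omega$ from the fundamental group of $\cat{V}$, and $\cat{A}\simeq\Rep(G,\omega)$ \cite[Th\'eor\`eme 8.17]{Del90}. For $\cat{V}=\svec$, the map $\omega$ is the parity element.

\subsubsection{Actions}

Let $\cat{N}$ be a $\ind{V}$-module category. A morphism $x\colon O\to R$ of commutative algebras in $\ind{A}$ makes $R$ an algebra in $\ind{V}$. Write $x^*\cat{N}$ for the category of $R$-modules in $\cat{N}$.

\begin{df}\label{def:action}
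An \emph{action of $(G,\omega)$} on $\cat{N}$ is a descent datum along $\Phi$. It consists of $\ind{A}_R$-linear equivalences $\rho_{x,y}\colon x^*\cat{N}\to y^*\cat{N}$ for all pairs $x,y\colon O\to R$, compatible with base change in $R$, and associative isomorphisms $\rho_{y,z}\rho_{x,y}\cong\rho_{x,z}$. An \emph{equivariant object} is an object $N$ with isomorphisms $\rho_{x,y}(x^*N)\cong y^*N$ compatible with these data.
\end{df}

The universal pair has $R=O\otimes O$. For $\cat{V}=\Vect$ this is the algebra $\cat{O}(G)$, and we recover the usual notion of an action of an affine group scheme on a category \cite{Gai05}. For $\cat{V}=\svec$ it is the algebra of functions on $G/\langle\omega\rangle$. We then get an action of $G$ in which the action of $\omega$ is equivariantly identified with the grading involution.

We also need the translate of an object by the universal element of $G$. Take $R=O\otimes L=\cat{O}(G)$, let $\iota\colon O\to R$ be the inclusion, and put $\delta=\tau_{O,L}^{-1}\circ\iota$, where $L$ acts on itself by multiplication. Define
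\[
\widetilde{N}=\rho_{\delta,\iota}(\delta^*N).
\]
This is an $\cat{O}(G)$-module in $\cat{N}$, whose fibre at a point $g$ of $G$ is the translate ${}^gN$. For $v\in\cat{V}$, the map $\tau_{v,L}^{-1}$ induces an isomorphism $\delta^*v\cong\iota^*v$. This makes $N\mapsto\widetilde{N}$ a $\cat{V}$-linear functor.

\subsubsection{Crossed braided categories for a group scheme}

\begin{df}\label{def:G}
A \emph{$(G,\omega)$-crossed braided tensor category} is a $\cat{V}$-linear tensor category $\cat{D}$ together with:
\begin{enumerate}[(i)]
\item a \emph{$G$-grading}: a natural $\cat{V}$-linear action of $\cat{O}(G)=\Phi(L)$ on each object, which is given by the counit on $\one$ and by the coproduct on tensor products;
\item a \emph{crossing}: an action of $(G,\omega)$ on $\ind{D}$ by monoidal equivalences which preserve the actions of $L$;
\item a \emph{crossed braiding}: a natural isomorphism
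\[
c_{M,N}\colon M\otimes N\to M\triangleright N:=\widetilde{N}\otimes_{\cat{O}(G)}M,
\]
where $\cat{O}(G)$ acts on $M$ by the grading. It is $\cat{V}$-linear in each variable, commutes with the action of $(G,\omega)$, and satisfies the crossed hexagon equations.
\end{enumerate}
\end{df}

Since $L$ is $\cat{O}(G)$ with the conjugation action, (ii) says that $g$ takes degree $h$ to degree $ghg^{-1}$. The isomorphisms ${}^g({}^hN)\cong{}^{ghg^{-1}}({}^gN)$ then make $\triangleright$ compatible with the action, which gives meaning to (iii). If $M$ has degree $g$ and $M'$ has degree $h$, then $M\triangleright N={}^gN\otimes M$, and the crossed hexagon equations read
\begin{align*}
c_{M\otimes M',N}&=(c_{M,{}^hN}\otimes M')(M\otimes c_{M',N}),\\
c_{M,N\otimes N'}&=({}^gN\otimes c_{M,N'})(c_{M,N}\otimes N').
\end{align*}
For arbitrary objects they are read with $g$ and $h$ the universal elements.

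We write $\GXBT$ for the 2-category of those $\cat{D}$ that have moderate growth. Its 1-morphisms are the $\cat{V}$-linear tensor functors that are equivariant up to a coherent isomorphism and preserve the grading and the crossed braiding. Its 2-morphisms are the equivariant $\cat{V}$-linear monoidal transformations. For finite (super) groups these are the definitions of \cite{Was19a}, in the non-strict form mentioned there.

The \emph{degreewise product} $\cat{D}\boxtimes_G\cat{D}'$ is the full subcategory of $\cat{D}\boxtimes_{\cat{V}}\cat{D}'$ on which the two gradings agree. It has the diagonal action and the componentwise crossed braiding. For a finite group it is $\bigoplus_g\cat{D}_g\boxtimes_{\cat{V}}\cat{D}'_g$. That it lies in $\GXBT$ will be part of the proof.

\subsection{From $\ZA$-crossed to $(G,\omega)$-crossed}

\begin{df}
The \emph{linearisation} of $\cat{K}\in\ZAXBT$ is $\lin{\cat{K}}=\cat{K}_O$.
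\end{df}

The free modules $FX$ form the category obtained by applying $\Phi$ to the hom-objects of $\cat{K}$. In \cite{Was19a} it suffices to add their direct summands. Here we must add cokernels.

By Theorem \ref{thm:modules}, $\cat{K}_O$ is a tensor category of moderate growth. It is $\cat{V}$-linear, as it contains $\cat{A}_O=\cat{V}$ as a tensor subcategory and $\sigma$ descends to modules. For every $x\colon O\to R$ we have $x^*(\ind{K}_O)=\ind{K}_R$. The identity functors therefore define a canonical action of $(G,\omega)$.

\begin{prop}\label{prop:structures}
Let $\cat{K}$ be an $\cat{A}$-linear tensor category such that $\cat{K}_O$ is a tensor category. Base change gives a bijection between the $\ZA$-crossed braided structures on $\cat{K}$ and the $(G,\omega)$-crossed braided structures on $\cat{K}_O$ with the canonical action.
\end{prop}

\begin{proof}
By Proposition \ref{prop:descent}, base change is a bijection from $\cat{A}$-linear natural transformations to $\cat{V}$-linear natural transformations that commute with the action. Apply this to transformations $L\otimes X\to X$. The axioms for a multiplicative grading are equations between natural transformations, so they hold on one side if and only if they hold on the other. Thus the gradings in Definitions \ref{def:ZA} and \ref{def:G} correspond.

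Fix such a grading. As $\rho_{\delta,\iota}$ is the identity, $M\triangleright N$ is the product $N\otimes_OM$ formed with the twisted action
\[
O\otimes M\xrightarrow{\tau_{O,M}^{-1}}O\otimes M\to M.
\]
In particular $FX\triangleright FY=F(Y\otimes X)$, so $\triangleright$ is the base change of $(X,Y)\mapsto Y\otimes X$. Its linear structure in $X$ is given by $\sigma$. Its linear structure in $Y$ comes from the isomorphism $\delta^*\Phi(a)\cong\iota^*\Phi(a)$, which is $\tau_{a,L}^{-1}$ on $a\otimes R$. So this structure is the automorphism $\tau_{a,X}^{-1}$ of $a\otimes Y\otimes X$.

A natural isomorphism $X\otimes Y\to Y\otimes X$ is therefore $\cat{A}$-linear in both variables exactly when it satisfies \eqref{eq:enriched}. By Proposition \ref{prop:descent}, these isomorphisms correspond to the $\cat{V}$-linear equivariant isomorphisms $M\otimes N\to M\triangleright N$.

The crossed hexagon equations compare natural transformations between functors that are cocontinuous in each variable. They can be tested on the generators $FX$, where they become the images under $F$ of the ordinary hexagon equations. As $F$ is faithful, the two sets of equations are equivalent.
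\end{proof}

So $\lin{\cat{K}}$ lies in $\GXBT$. Base change of functors and transformations makes $\lin{(-)}$ a 2-functor.

\subsection{From $(G,\omega)$-crossed to $\ZA$-crossed}\label{sec:fix}

\begin{df}
For a $(G,\omega)$-crossed braided tensor category $\cat{D}$, let $\Fix(\cat{D})$ be the category of equivariant objects whose underlying object lies in $\cat{D}$.
\end{df}

The next proposition needs no assumption on growth.

\begin{prop}\label{prop:fix}
The category $\cat{K}=\Fix(\cat{D})$ is a $\ZA$-crossed braided tensor category, and $\cat{K}_O\simeq\cat{D}$ compatibly with all the structure. If $\cat{D}$ has moderate growth, so does $\cat{K}$.
\end{prop}

\begin{proof}
Let $\cat{M}$ be the category of all equivariant objects in $\ind{D}$. By Proposition \ref{prop:descent} it is a Grothendieck category, and $\ind{D}\simeq\cat{M}_O$ as monoidal categories with action. Under this equivalence the forgetful functor $\cat{M}\to\ind{D}$ is $F=O\otimes-$. It is exact and faithful, and its right adjoint $U$ is cocontinuous. So $\ell(X)\leq\ell(FX)<\infty$ for $X\in\cat{K}$.

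Let $X\in\cat{M}$. For a subobject $N\subset FX$ of finite length, let $X_N$ be the preimage of $UN$ under $X\to UFX$. Then $FX_N\subset N$, so $X_N\in\cat{K}$. The $N$ have directed union $FX$, so the $X_N$ have union $X$. Hence $\cat{M}=\ind{K}$, and $\cat{K}$ is its subcategory of objects of finite length.

The action is monoidal, so products and duals of objects of $\cat{K}$ are again equivariant. Thus $\cat{K}$ is a tensor category. It has moderate growth if $\cat{D}$ does, by the inequality $\ell(X)\leq\ell(FX)$. By descent for $\ind{A}$ itself, the equivariant objects that lie in $\cat{V}$ form a copy of $\cat{A}$. This copy is closed under subquotients because $\cat{V}\subset\cat{D}$ is, and the half-braidings descend to it. So $\cat{K}$ is $\cat{A}$-linear and $\cat{K}_O\simeq\cat{D}$. Proposition \ref{prop:structures} supplies the grading and the braiding.
\end{proof}

\subsection{The equivalence}

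\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:fix} gives $\lin{\Fix(\cat{D})}\simeq\cat{D}$. For $\cat{K}\in\ZAXBT$, Proposition \ref{prop:descent} identifies $\ind{K}$ with the equivariant objects in $\ind{K}_O$. By Theorem \ref{thm:modules}, $FX$ has finite length if and only if $X$ does. Hence $\cat{K}\simeq\Fix(\lin{\cat{K}})$.

By Proposition \ref{prop:descent}, base change and restriction to equivariant objects are mutually inverse on linear monoidal functors and their transformations. Both preserve exactness and the property of sending objects of finite length to objects of finite length. Whether a functor preserves the grading and the braiding can be tested on the generators $FX$. So the two 2-functors are mutually inverse.

It remains to compare the products. Base change is symmetric monoidal for the balanced products:
\[
(\ind{K}\boxtimes_{\cat{A}}\ind{K}')_O\simeq\ind{K}_O\boxtimes_{\cat{V}}\ind{K}'_O.
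\]
This equivalence is monoidal and equivariant, and it respects each of the two gradings. It therefore restricts to the full subcategories on which the gradings agree, and gives
\[
\lin{\cat{K}\boxtimes_s\cat{K}'}\simeq\lin{\cat{K}}\boxtimes_G\lin{\cat{K}'}.
\]
On both sides the crossed braiding is induced by $c\boxtimes c'$. By Proposition \ref{prop:product}, it follows that $\boxtimes_G$ preserves $\GXBT$ and has unit $\lin{\ZA}$. The constraints of $\boxtimes_s$ and $\boxtimes_G$ are restrictions of those of $\boxtimes_{\cat{A}}$ and $\boxtimes_{\cat{V}}$, and the unitors are given on both sides by the tensor product over $L$. So the coherence data for base change restrict to a symmetric monoidal structure on $\lin{(-)}$.
\end{proof}

For a finite (super) group in characteristic zero, $\cat{K}$ is fusion if and only if $\cat{K}_O$ is \cite{DGNO10}. Restricting to fusion categories gives the equivalence of \cite{Was19a}.

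\section{Failure without moderate growth}\label{sec:counter}

In this section $k$ has characteristic zero and $t\in k\setminus\mathbb{Z}$. Deligne's category $\Rep(GL_t)$ is the Karoubi envelope of the free rigid symmetric category on an object $H$ of dimension $t$. It is semisimple \cite[Th\'eor\`eme 10.5]{Del07}.

\begin{thm}\label{thm:counter}
Let $\cat{A}=\Rep(GL_t)$. The restriction functor $\Phi\colon\cat{A}\to\Rep(GL_{t-1})$ is a fibre functor. There is a symmetric tensor category $\cat{K}$, containing $\cat{A}$ as a tensor subcategory, such that $\cat{K}_O$ is not rigid. In particular $\cat{K}$ is not equivalent to $\Fix(\cat{D})$ for any $(G,\omega)$-crossed braided tensor category $\cat{D}$.
\end{thm}

\subsection{A generic trilinear form}

We use the following result. Conditions (a) and (b) define a triangular structure in the sense of \cite{SS22}.

\begin{thm}[{Flake--Gruber \cite[Theorem 4.9]{FG25}}]\label{thm:FG}
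Let $\cat{T}$ be a small rigid symmetric monoidal $k$-linear category with finite-dimensional hom-spaces and $\End(\one)=k$. Suppose given wide monoidal subcategories $\cat{T}^\pm$ and a partial order on isomorphism classes of objects, such that:
\begin{enumerate}[(a)]
\item $E_x=\cat{T}^+(x,x)=\cat{T}^-(x,x)$ is semisimple, each object has finitely many predecessors, and $\cat{T}^+(x,y)$ and $\cat{T}^-(y,x)$ vanish unless $x\leq y$;
\item composition gives isomorphisms $\bigoplus_y\cat{T}^+(y,z)\otimes_{E_y}\cat{T}^-(x,y)\cong\cat{T}(x,z)$;
\item duality preserves the order and exchanges $\cat{T}^+$ and $\cat{T}^-$;
\item Day convolution of presheaves on $\cat{T}^+$ is exact in each variable.
\end{enumerate}
Then the Karoubi envelope of $\cat{T}$ is the symmetric monoidal category of tilting objects in a symmetric tensor category $\cat{K}$, which is a lower finite highest weight category. The weights are the pairs $(x,\lambda)$ with $\lambda$ a simple $E_x$-module, and they are ordered by $x$. The indecomposable tilting object of weight $(x,\lambda)$ is a summand of $x$, and every indecomposable summand of $x$ has a weight $(y,\nu)$ with $y\leq x$.
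\end{thm}

Let $\cat{T}$ be the free rigid symmetric category on objects $H$, $Y$, $W$ of dimension $t$ and a morphism
\[
\mu\colon H\otimes Y\otimes W\to\one.
\]
Its objects are words in these three letters and their duals. A basis of $\cat{T}(x,z)$ is given by \emph{diagrams}. These are the partitions of the letters of $x$ and $z$ into blocks which, after the letters of $z$ are dualised, have the form $\{X,X^*\}$ or $\{H,Y,W\}$. Composition is gluing, and a closed loop is replaced by $t$. Two triples are never glued to each other, since every leg of $\mu$ is an input.

Call a diagram \emph{upward} if no block has two letters in the source, and \emph{downward} if no block has two letters in the target. Let $\cat{T}^+$ and $\cat{T}^-$ be the spans of these diagrams. Put $x<y$ if the word $x$ is shorter than $y$. The following verification is modelled on \cite[Section 3]{FGH26}.

\begin{lem}
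These data satisfy the hypotheses of Theorem \ref{thm:FG}.
\end{lem}

\begin{proof}
Upward diagrams are built from permutations, cups, the triple $\one\to H^*\otimes Y^*\otimes W^*$, and three mates of $\mu$ such as $Y\to H^*\otimes W^*$. Gluing them never joins two source letters, so $\cat{T}^+$ is a monoidal subcategory. Duality exchanges it with $\cat{T}^-$ and preserves length, which gives (c). An upward diagram increases the length unless it is a permutation. So $E_x$ is the group algebra of a product of symmetric groups, and (a) holds.

Every diagram is a downward diagram followed by an upward one. The middle word has one letter for each block that meets both the source and the target, and the factorisation is unique up to permuting this word. This is (b).

For (d), call an upward diagram $u\to a\otimes b$ \emph{reduced} if no block has two letters in $a$ or two letters in $b$. Let $R(u;a,b)$ be the span of the reduced diagrams. Every upward diagram $u\to v\otimes w$ factors as $(\alpha\otimes\beta)\circ r$, with $\alpha$ and $\beta$ upward and $r\colon u\to a\otimes b$ reduced. The word $a$ has one letter for each block that meets $v$ without being contained in it, and likewise for $b$. So the factorisation is unique up to permuting $a$ and $b$. Hence the Day convolution of presheaves $M$ and $N$ is given by
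\[
u\mapsto\bigoplus_{a,b}\bigl(M(a)\otimes N(b)\bigr)\otimes_{E_a\otimes E_b}R(u;a,b).
\]
This is exact because $E_a\otimes E_b$ is semisimple.
\end{proof}

Let $\cat{K}$ be the resulting symmetric tensor category. No triple occurs in a diagram between words in $H$ and $H^*$. So these words generate a full subcategory $\cat{A}=\Rep(GL_t)$.

\begin{lem}\label{lem:simple}
The category $\cat{A}$ is a tensor subcategory of $\cat{K}$. The objects $\Sym^n(H^*)\otimes Y$ and $\Sym^n(H^*)\otimes W$ are simple for all $n\geq0$.
\end{lem}

\begin{proof}
Let $T$ be an indecomposable summand of a word of length $r$, and suppose that there are no non-zero morphisms between $T$ and shorter words, in either direction. We claim that $T$ is simple. Let $\lambda$ be its weight. For $\nu<\lambda$, the tilting object $T(\nu)$ is a summand of a shorter word. In a highest weight category, $\dim\Hom(T(\nu),T)$ is at least the multiplicity of $\nabla(\nu)$ in $T$, and $\dim\Hom(T,T(\nu))$ is at least that of $\Delta(\nu)$. So $T=\Delta(\lambda)=\nabla(\lambda)$, and $T$ is simple.

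Now let $T$ be a simple object of $\cat{A}$, and let $r$ be the least length of a word in $H$ and $H^*$ that contains it as a summand. A downward diagram out of such a word, or an upward diagram into it, contains no triple. By (b), a morphism between $T$ and a word of length less than $r$ factors through words in $H$ and $H^*$ of length less than $r$. It vanishes because $\cat{A}$ is semisimple. So $T$ is simple in $\cat{K}$, and $\cat{A}$ is closed under subquotients.

Finally, every downward diagram out of $(H^*)^{\otimes n}\otimes Y$ is a permutation, and so is every upward diagram into it. So this word has endomorphism algebra $kS_n$ and has no morphisms to or from shorter words. Its summand $\Sym^n(H^*)\otimes Y$ is therefore simple. The same argument applies to $W$.
\end{proof}

\subsection{A module without a dual}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $P=\Sym(H^*\oplus H)$, let $q\colon\one\to H\otimes H^*\subset P$ be the coevaluation, and put $O=P/(q-1)$. A cocontinuous symmetric monoidal functor out of $\ind{A}_O$ is given by a rigid object of dimension $t$ with a split embedding of $\one$. Passing to the complement, this is the same as a rigid object of dimension $t-1$. So $\ind{A}_O$ is the ind-completion of $\Rep(GL_{t-1})$, and $\Phi$ is a fibre functor with algebra $O$.

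The mate $Y\to H^*\otimes W^*$ of $\mu$ induces morphisms
\[
\Sym^n(H^*)\otimes Y\to\Sym^{n+1}(H^*)\otimes W^*.
\]
Each is an average of distinct diagrams, so it is non-zero. By Lemma \ref{lem:simple} it is a monomorphism. Summing over $n$ and tensoring with $\Sym(H)$, we get an exact sequence of $P$-modules
\[
0\to P\otimes Y\to P\otimes W^*\to Q\to0.
\]
The module $Q$ is graded in non-negative degrees and $q$ raises the degree, so $q-1$ acts injectively on $Q$. By the snake lemma, the induced morphism
\[
f\colon O\otimes Y\to O\otimes W^*
\]
is a monomorphism. Its dual $f^*\colon O\otimes W\to O\otimes Y^*$ is the same morphism with $Y$ and $W$ exchanged, so it is a monomorphism too.

The object $O$ is a direct sum of objects of $\cat{A}$. There is no diagram from $W^*$ to a word in $H$, $H^*$ and $Y$. Hence
\[
\Hom_O(O\otimes W^*,O\otimes Y)=\Hom(W^*,O\otimes Y)=0.
\]
So $f$ is not invertible, and its cokernel $M$ is a non-zero finitely generated module. If $M$ had a dual, that dual would be $\ker f^*=0$, which would force $M=0$. Thus $\cat{K}_O$ is not rigid. The last assertion follows from Proposition \ref{prop:fix}.
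\end{proof}

\appendix
\section{Appendix: descent}
\setcounter{thm}{0}
\renewcommand{\thethm}{\thesection.\arabic{thm}}

The following is a form of faithfully flat descent for abelian categories; compare \cite{Gai05}. We include the standard argument. It uses no assumption on growth.

\begin{prop}\label{prop:descent}
Let $\Phi\colon\cat{A}\to\cat{V}$ be a fibre functor with algebra $O$. The assignment $\cat{M}\mapsto\cat{M}_O$ is a 2-equivalence from Grothendieck categories that are $\ind{A}$-modules to Grothendieck categories that are $\ind{V}$-modules with an action of $(G,\omega)$. The inverse takes equivariant objects. The same correspondence holds for functors of several variables that are linear and cocontinuous in each, and for their linear transformations.
\end{prop}

\begin{proof}
Let $\cat{M}$ be a Grothendieck $\ind{A}$-module category. For $a\in\cat{A}$ and $M\in\cat{M}$, the object $a\otimes M$ is right exact in each variable. It is also left exact in each, because $\Hom(N,a\otimes M)=\Hom(a^*\otimes N,M)$. As filtered colimits are exact, $O\otimes-$ is exact and $M\to O\otimes M$ is a monomorphism. By Beck's theorem, $\cat{M}\to\cat{M}_O$ is comonadic, and the coalgebras are the equivariant objects.

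Conversely, let $\cat{N}$ carry an action, and let $x,y\colon O\to O\otimes O$ be the universal pair. Then $T=y_*\rho_{x,y}x^*$ is a comonad on $\cat{N}$, whose coalgebras form the category $\cat{M}$ of equivariant objects. The argument of the first paragraph, applied over $\cat{V}$, shows that $x^*$ is exact and faithful. So $T$ is exact, faithful and cocontinuous. It follows that $\cat{M}$ is a Grothendieck category and that the forgetful functor $F\colon\cat{M}\to\cat{N}$ has an exact, faithful and cocontinuous right adjoint $U$. By Beck's theorem, $U$ is monadic.

The functor $F$ is $\cat{A}$-linear. The action $\Phi(O)\otimes FX\to FX$ therefore induces a morphism of monads $O\otimes X\to UFX$. After applying $F$, it becomes the isomorphism $y_*y^*FX\cong y_*\rho_{x,y}x^*FX$ given by the equivariant structure of $X$. Hence $\cat{N}\simeq\cat{M}_O$, and the actions agree because they agree on the free modules.

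Finally, an equivariant linear functor, in any number of variables, preserves equivariant objects. Every module is canonically a coequaliser of free modules, so the functor is the base change of its restriction to equivariant objects. The same holds for transformations.
\end{proof}

\end{document}
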